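\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Interface free energies and Bessel's inequality]{A Short Proof of the Fluctuation Bound\\ for Interface Free Energies in Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arguin, Newman, Stein and Wehr proved that if two metastates of the Edwards-Anderson spin glass have different mean edge correlations, then the free energy difference between their states in a box has variance at least proportional to the volume. We give a short proof of this theorem, in every dimension and at every positive temperature. It consists of a one-edge identity and Bessel's inequality, applied to the translates of a single function of the couplings. No blocks or martingales are needed.
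\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Whether two phases of a disordered system can coexist depends on how strongly the disorder makes their free energy difference fluctuate. Aizenman and Wehr~\cite{AW90} turned this principle into a proof that the two-dimensional random field Ising model has only one Gibbs state. For the Edwards-Anderson (EA) spin glass~\cite{EA75}, the corresponding question concerns {\it incongruent\/} states, whose nearest-neighbor correlations differ on a positive fraction of the edges. Fisher and Huse~\cite{FH87,HF87} argued that the free energy difference of two such states in a box should be of the order of the square root of the volume.

A rigorous result of this kind is the main theorem of Arguin, Newman, Stein and Wehr~\cite[Theorem~4.2]{ANSW14}. It bounds the variance of the free energy difference below by a multiple of the volume, when the two states are drawn from metastates with different mean edge correlations. Its proof rests on a martingale decomposition over large blocks. The same decomposition was used at zero temperature in~\cite{ANSW16}, and Newman and Stein~\cite{NS23,NS24} later adapted the theorem to restricted metastates. A different method, Gaussian interpolation, was applied to ground states in~\cite{ANS19}; the growth rates obtained there depend on hypotheses about disorder chaos. We know of no earlier proof of the theorem of~\cite{ANSW14} that avoids the block martingale.

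In this paper we give such a proof, using ingredients that are individually familiar. The free energy difference we study, and the fact that its response to a coupling is the same in every volume containing that coupling, come from~\cite{AW90,ANSW14}. Lemma~\ref{lem:edge} below is a one-edge form of \cite[Lemma~5.4]{ANSW14}, proved here from the definitions. Volume-order variance bounds for extensive functions of random couplings go back to Wehr and Aizenman~\cite{WA90}, and orthogonal expansions of functions of independent variables are classical~\cite{H48,ES81}. Chatterjee~\cite{C09} obtained variance lower bounds for Gaussian disorder by keeping some of the terms of a Hermite expansion, and such expansions were used to study chaos in the EA model in~\cite{C23,CKS24}. What we add is the observation that one nonzero coefficient in an expansion of this kind, together with its translates, already yields the whole theorem.

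\section{Basic Outline of Proof}
\label{sec:outline}

A random variable whose inner product with each of $N$ centered orthonormal functions equals $a$ has variance at least $a^2N$. We look for one such function for each edge of the box in a given direction.

Average the free energy difference in $\Lambda$ over the two metastates, and call the result $f_\Lambda$. Let $f_e$ be the same quantity for a volume consisting of a single edge $e$. Coupling covariance shows that $f_\Lambda-f_e$ does not depend on $J_e$ when $e$ lies in $\Lambda$. The hypothesis of the theorem shows that $f_e$ does depend on $J_e$. Hence, in a product basis for functions of the couplings, $f_e$ has a nonzero coefficient $a$ along some element $\Phi$ that involves $J_e$. The coefficient of $f_\Lambda$ along $\Phi$ is then also $a$, and so is its coefficient along every translate of $\Phi$ that keeps $e$ inside $\Lambda$.

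The obstacle that leads to blocks in~\cite{ANSW14} is that averaging over all couplings but one may erase the dependence on the remaining one. That proof therefore selects a block size by martingale convergence, splits the variance into martingale increments, and compares these with the variances of conditional expectations given a block. It then constructs smooth versions of those conditional expectations and writes their variances in terms of line integrals, in order to show that they are equal and positive. Here $\Phi$ may involve any finite number of couplings, so completeness of the basis removes the obstacle. Moreover, the translates of $\Phi$ are exactly orthogonal even when they share couplings or reach outside $\Lambda$. Thus nothing has to be partitioned, and only one coupling is ever varied.

\section{Preliminaries}
\label{sec:prelim}

The setting is that of~\cite{ANSW14}. For $\Lambda\subset\Z^d$, let $E(\Lambda)$ be the set of nearest-neighbor edges whose two endpoints lie in $\Lambda$. For an edge $b=(x,y)$ and $\sigma\in\Sigma=\{-1,+1\}^{\Z^d}$, put $\sigma_b=\sigma_x\sigma_y$. The EA Hamiltonian of a finite set $\Lambda$ is
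\begin{equation}
H_{\Lambda,J}(\sigma)=-\sum_{b\in E(\Lambda)}J_b\,\sigma_b\ .
\end{equation}
The couplings $J=(J_b,\ b\in E(\Z^d))$ are independent with a common law $\nu_0$, and $\nu$ is their joint law. We assume that $\nu_0$ is continuous (it has no atoms) and has a finite second moment; the standing assumption in~\cite{ANSW14} is a finite fourth moment. The inverse temperature $0\le\beta<\infty$ is fixed, and $m(h)$ denotes the integral of a function $h$ against a measure $m$.

Two operations act on probability measures $\Gamma$ on $\Sigma$. For finite $B\subset\Z^d$ and $\Delta\in\R^{E(B)}$, adding $\Delta$ to the couplings in $B$ corresponds to
\begin{equation}
\label{eq:L}
(L_\Delta\Gamma)(h)=\frac{\Gamma\big(h\exp(-\beta H_{B,\Delta})\big)}{\Gamma\big(\exp(-\beta H_{B,\Delta})\big)}\ .
\end{equation}
Translation by $z\in\Z^d$ is given by $(T_z\sigma)_x=\sigma_{x+z}$, $(T_zJ)_b=J_{b+z}$ and $(T_z\Gamma)(h)=\Gamma(h\circ T_z)$. Metastates were introduced in~\cite{AW90,NS96}; we use the definition in~\cite{ANSW14}.

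\begin{df}
\label{df:metastate}
A metastate assigns measurably to each $J\in\R^{E(\Z^d)}$ a probability measure $\kappa_J$ on the set of probability measures on $\Sigma$, subject to three conditions.
\begin{enumerate}
\item {\bf Support on Gibbs states.} For $\nu$-almost every $J$, the measure $\kappa_J$ is carried by the Gibbs states for $J$ at inverse temperature $\beta$.
\item {\bf Coupling covariance.} $\kappa_{J+\Delta}$ is the image of $\kappa_J$ under $L_\Delta$, for every finite $B$ and $\Delta\in\R^{E(B)}$.
\item {\bf Translation covariance.} $\kappa_{T_zJ}$ is the image of $\kappa_J$ under $T_z$, for every $z\in\Z^d$.
\end{enumerate}
\end{df}

Given two metastates $\kappa$ and $\kappa'$, we sample $(J,\Gamma,\Gamma')$ from
\begin{equation}
M=\nu(dJ)\,\kappa_J(d\Gamma)\,\kappa'_J(d\Gamma')\ .
\end{equation}
The free energy difference in a finite set $\Lambda$ is
\begin{equation}
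F_\Lambda(J,\Gamma,\Gamma')=\log\Gamma\big(\exp\beta H_{\Lambda,J}\big)-\log\Gamma'\big(\exp\beta H_{\Lambda,J}\big)\ .
\end{equation}
For all values of its arguments,
\begin{equation}
\label{eq:bound}
|F_\Lambda(J,\Gamma,\Gamma')|\le 2\beta\sum_{b\in E(\Lambda)}|J_b|\ .
\end{equation}

\section{Main result}
\label{sec:main}

For an edge $b$, the difference of the mean edge correlations is
\begin{equation}
\delta_b(J)=\int\Gamma(\sigma_b)\,(\kappa_J-\kappa'_J)(d\Gamma)\ .
\end{equation}
The hypothesis of~\cite{ANSW14} reads as follows.

\begin{ass}
\label{ass}
For some edge $e$, we have $\nu\{J:\delta_e(J)\neq0\}>0$.
\end{ass}

This forces $\beta>0$, since at $\beta=0$ there is only one Gibbs state.

\begin{thm}
\label{thm:lower}
Under Assumption~\ref{ass}, there is a number $a\neq0$ such that every finite $\Lambda\subset\Z^d$ satisfies
\begin{equation}
\label{eq:general}
\Var_M(F_\Lambda)\ \ge\ a^2\,\#\{z\in\Z^d:\ e+z\in E(\Lambda)\}\ .
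\end{equation}
In particular, with $c=2a^2/3>0$,
\begin{equation}
\label{eq:box}
\Var_M(F_\Lambda)\ \ge\ c\,|\Lambda|\qquad\text{for }\Lambda=[-L,L]^d\text{ and all integers }L\ge1\ .
\end{equation}
\end{thm}

{\it Remark.\/} Inequality~\eqref{eq:box} is Theorem~4.2 of~\cite{ANSW14}. The restriction $L\geq1$ is implicit there, since $F_\Lambda=0$ when $\Lambda$ is a single site. The two-dimensional corollaries in that paper use an additional estimate on the moment generating function, which we do not revisit.

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

We first recall the product basis. Choose a real orthonormal basis $\varphi_0=1,\varphi_1,\varphi_2,\dots$ of $L^2(\nu_0)$; thus $\nu_0(\varphi_n)=0$ for $n\ge1$. The functions
\begin{equation}
\label{eq:basis}
\Phi(J)=\prod_{b\in S}\varphi_{n_b}(J_b)\ ,\qquad S\subset E(\Z^d)\text{ finite},\quad n_b\ge1\ ,
\end{equation}
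form an orthonormal basis of $L^2(\nu)$, the empty product being $1$. Indeed, products of orthonormal bases give an orthonormal basis for a finite product of measures~\cite[Sect.~II.4]{RS}, and functions of finitely many couplings are dense in $L^2(\nu)$. We call $S$ the {\it edge set\/} of $\Phi$.

Next, define
\begin{equation}
f_\Lambda(J)=(\kappa_J\times\kappa'_J)(F_\Lambda)=\int\log\Gamma\big(\exp\beta H_{\Lambda,J}\big)\,(\kappa_J-\kappa'_J)(d\Gamma)\ ,
\end{equation}
and write $f_b=f_{\{x,y\}}$ for an edge $b=(x,y)$. Translation covariance gives
\begin{equation}
\label{eq:shift}
f_{b+z}=f_b\circ T_z\ .
\end{equation}
Let $J^b$ be the configuration $J$ with $J_b$ replaced by $0$. By~\eqref{eq:bound}, $F_\Lambda$ belongs to $L^2(M)$, and $f_\Lambda(J)$ and $f_\Lambda(J^b)$ belong to $L^2(\nu)$.

\begin{lem}[Removing one edge]
\label{lem:edge}
For finite $\Lambda$ and $b\in E(\Lambda)$,
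\begin{equation}
f_\Lambda(J)=f_\Lambda(J^b)+f_b(J)\qquad\text{and}\qquad
\frac{\partial f_b}{\partial J_b}(J)=-\beta\,\delta_b(J)\ .
\end{equation}
\end{lem}

\begin{proof}
Put $t=J_b$, and let $L_t$ be the map~\eqref{eq:L} that adds $t$ to the coupling at $b$. The signed measure $\mu=\kappa_{J^b}-\kappa'_{J^b}$ does not depend on $t$, and by coupling covariance its image under $L_t$ is $\kappa_J-\kappa'_J$. Since $H_{\Lambda,J}+t\sigma_b=H_{\Lambda,J^b}$,
\[
(L_t\Gamma)\big(\exp\beta H_{\Lambda,J}\big)=\frac{\Gamma\big(\exp\beta H_{\Lambda,J^b}\big)}{\Gamma\big(\exp\beta t\sigma_b\big)}\ .
\]
Taking logarithms and integrating against $\mu$, we get
\[
f_\Lambda(J)-f_\Lambda(J^b)=-\int\log\Gamma\big(\exp\beta t\sigma_b\big)\,\mu(d\Gamma)\ .
\]
The right side is the same for all $\Lambda$ containing $b$, so it equals $f_b(J)-f_b(J^b)=f_b(J)$. The integrand has $t$-derivative $\beta(L_t\Gamma)(\sigma_b)$, which is bounded by $\beta$ in absolute value. We may therefore differentiate under the integral, obtaining $-\beta\int(L_t\Gamma)(\sigma_b)\,\mu(d\Gamma)=-\beta\,\delta_b(J)$.
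\end{proof}

\begin{lem}[A nonzero coefficient]
\label{lem:coefficient}
Under Assumption~\ref{ass}, there is a basis element $\Phi$ whose edge set contains $e$ and for which $\nu(f_e\Phi)\neq0$.
\end{lem}

\begin{proof}
Otherwise no term in the expansion of $f_e$ involves $J_e$, so $f_e$ agrees $\nu$-a.s.\ with a function of the other couplings. For almost every value of those couplings, the differentiable function $J_e\mapsto f_e(J)$ is then constant on a set $A\subset\R$ with $\nu_0(A)=1$. Its derivative vanishes at every non-isolated point of $A$. The isolated points of $A$ form a countable set, which is $\nu_0$-null because $\nu_0$ has no atoms. By Lemma~\ref{lem:edge} and Fubini's theorem, $\delta_e=0$ $\nu$-a.s., contrary to Assumption~\ref{ass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\Phi$ from Lemma~\ref{lem:coefficient}, with edge set $S\ni e$, and put $a=\nu(f_e\Phi)$. For $z\in\Z^d$, the function $\Phi_z=\Phi\circ T_z$ is a basis element with edge set $S+z$. These edge sets are all different, because $S$ is finite and nonempty. Hence the $\Phi_z$ are centered and orthonormal in $L^2(\nu)$, and so also in $L^2(M)$.

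Suppose that $e+z\in E(\Lambda)$. By Lemma~\ref{lem:edge} and~\eqref{eq:shift},
\begin{equation}
M(F_\Lambda\Phi_z)=\nu(f_\Lambda\Phi_z)=\nu\big(f_\Lambda(J^{e+z})\,\Phi_z\big)+\nu\big((f_e\Phi)\circ T_z\big)=0+a\ .
\end{equation}
The first term vanishes on integrating over $J_{e+z}$, which enters only through a centered factor of $\Phi_z$. The second equals $a$ because $\nu$ is translation invariant. Bessel's inequality for $F_\Lambda-M(F_\Lambda)$ now gives
\[
\Var_M(F_\Lambda)\ \ge\sum_{z:\ e+z\in E(\Lambda)}\big(M(F_\Lambda\Phi_z)\big)^2\ =\ a^2\,\#\{z:\ e+z\in E(\Lambda)\}\ ,
\]
which is~\eqref{eq:general}. For $L\ge1$, the box $\Lambda=[-L,L]^d$ contains $2L(2L+1)^{d-1}\ge\frac23|\Lambda|$ translates of $e$, and~\eqref{eq:box} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW90} M.~Aizenman and J.~Wehr, Rounding effects of quenched randomness on first-order phase transitions, {\it Commun. Math. Phys.} {\bf 130} (1990), 489--528.

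\bibitem{ANS19} L.-P.~Arguin, C.M.~Newman and D.L.~Stein, A relation between disorder chaos and incongruent states in spin glasses on $\Z^d$, arXiv:1803.02308.

\bibitem{ANSW14} L.-P.~Arguin, C.M.~Newman, D.L.~Stein and J.~Wehr, Fluctuation bounds for interface free energies in spin glasses, {\it J. Stat. Phys.} {\bf 156} (2014), 221--238; arXiv:1403.1208.

\bibitem{ANSW16} L.-P.~Arguin, C.M.~Newman, D.L.~Stein and J.~Wehr, Zero-temperature fluctuations in short-range spin glasses, arXiv:1601.07933.

\bibitem{C09} S.~Chatterjee, Disorder chaos and multiple valleys in spin glasses, arXiv:0907.3381.

\bibitem{C23} S.~Chatterjee, Spin glass phase at zero temperature in the Edwards-Anderson model, arXiv:2301.04112.

\bibitem{CKS24} W.-K.~Chen, H.~Kim and A.~Sen, Disorder chaos in short-range, diluted, and L\'evy spin glasses, arXiv:2404.09409.

\bibitem{EA75} S.F.~Edwards and P.W.~Anderson, Theory of spin glasses, {\it J. Phys. F} {\bf 5} (1975), 965--974.

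\bibitem{ES81} B.~Efron and C.~Stein, The jackknife estimate of variance, {\it Ann. Statist.} {\bf 9} (1981), 586--596.

\bibitem{FH87} D.S.~Fisher and D.A.~Huse, Absence of many states in realistic spin glasses, {\it J. Phys. A} {\bf 20} (1987), L1005.

\bibitem{H48} W.~Hoeffding, A class of statistics with asymptotically normal distribution, {\it Ann. Math. Statist.} {\bf 19} (1948), 293--325.

\bibitem{HF87} D.A.~Huse and D.S.~Fisher, Pure states in spin glasses, {\it J. Phys. A} {\bf 20} (1987), L997.

\bibitem{NS96} C.M.~Newman and D.L.~Stein, Spatial inhomogeneity and thermodynamic chaos, {\it Phys. Rev. Lett.} {\bf 76} (1996), 4821--4824.

\bibitem{NS23} C.M.~Newman and D.L.~Stein, Overlap structure and free energy fluctuations in short-range spin glasses, arXiv:2306.07132.

\bibitem{NS24} C.M.~Newman and D.L.~Stein, Free energy difference fluctuations in short-range spin glasses, arXiv:2407.17506.

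\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics I: Functional Analysis}, revised edition, Academic Press, 1980.

\bibitem{WA90} J.~Wehr and M.~Aizenman, Fluctuations of extensive functions of quenched random couplings, {\it J. Stat. Phys.} {\bf 60} (1990), 287--306.

\end{thebibliography}

\end{document}
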